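\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\phi}{\varphi}

\title{Critical exponents of normal subgroups in higher rank:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glorieux and Tapie stated that a Zariski dense normal subgroup $N$ of a discrete subgroup $\G$ of a semisimple Lie group has the same limit cone as $\G$, that $\delta_\phi(N)\ge\frac12\delta_\phi(\G)$ for every linear form $\phi$ positive on this cone, and that the two exponents agree when $\G/N$ is amenable. In this generality the statements are false. We show that the first holds exactly when the opposition involution is trivial, and the other two exactly when $\phi$ is invariant under it. The proof of the positive results is a short counting argument, with no boundary, conformal density or shadow. It also shows that coamenable normal subgroups of arbitrary Zariski dense discrete groups have full Riemannian critical exponent, which answers a question of Dey, Oh and Tsouvalas.
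\end{abstract}

\section{Introduction}

Let $G$ be a noncompact connected semisimple real linear Lie group. Fix a Cartan decomposition $G=K\exp(\fa^+)K$, where $\fa^+\subset\fa$ is a closed Weyl chamber, and let $\kappa:G\to\fa^+$ be the Cartan projection. We give $\fa$ the Euclidean norm coming from the Killing form, so that $|g|:=\|\kappa(g)\|$ is the distance from $K$ to $gK$ in $G/K$. The \emph{opposition involution} $\iota$ is the linear isometry of $\fa$ with $\kappa(g^{-1})=\iota\kappa(g)$.

The \emph{limit cone} of a discrete subgroup $\G<G$ is
\[
\cC(\G)=\{\lim t_n\kappa(g_n): g_n\in\G,\ t_n\to0^+\}.
\]
It is $\iota$-invariant. A function $\phi:\fa\to\R$ is \emph{positive on $\cC(\G)$} if it is positive on $\cC(\G)\setminus\{0\}$. We put
\[
\delta_\phi(\G)=\limsup_{R\to\infty}\frac1R\log\#\{g\in\G:\phi(\kappa(g))\le R\},
\qquad \bar\phi=\tfrac12(\phi+\phi\circ\iota),
\]
and call $\phi$ \emph{symmetric} if $\phi=\bar\phi$.

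Let $N\lhd\G$ be Zariski dense in $G$, and let $\phi$ be a linear form positive on $\cC(\G)$. Glorieux and Tapie \cite[Theorems 1.2 and 1.6]{GT} state that
\begin{enumerate}
\item[(I)] $\cC(N)=\cC(\G)$;
\item[(II)] $\delta_\phi(N)\ge\frac12\delta_\phi(\G)$;
\item[(III)] $\delta_\phi(N)=\delta_\phi(\G)$ if $\G/N$ is amenable.
\end{enumerate}
\textbf{As printed, these statements are false, so they cannot be proved in full.} The argument in \cite{GT} for (I) omits the mass factor in the shadow principle, and the arguments for (II) and (III) identify $\phi(\kappa(g))$ with $\phi(\kappa(g^{-1}))$. We prove (I) for every $G$ for which it is true, and (II) and (III) for every pair $(G,\phi)$ for which they are true. In the remaining cases we give corrected statements and counterexamples.

\subsection*{Previous results}

Roblin \cite{Rob} proved (II) and (III) for CAT$(-1)$ spaces. Paulin, Pollicott and Schapira \cite[Theorem 11.14]{PPS} extended (III) to reversible potentials in negative curvature. The paper \cite{GT} follows Roblin's method. It uses Patterson--Sullivan densities on the Furstenberg boundary, a shadow principle for the normalizer, and a multiplicity bound for shadows.

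Dey, Oh and Tsouvalas \cite{DOT} disproved (I) in $\SL_n(\R)$ for odd $n\ge3$, and (III) in $\SL_3(\R)$. They observed that $\cC(N)$ contains the $\iota$-fixed part of $\cC(\G)$. For Zariski dense \emph{Borel--Anosov} $\G$ and amenable $\G/N$, they proved that $\delta_\phi(N)\ge\delta_{\bar\phi}(\G)$ and that the Riemannian exponents agree. Their proof uses shadows and the coarse additivity of $\kappa$ along word geodesics. They note that it extends to relatively Morse groups, and leave the equality of Riemannian exponents open for general Zariski dense discrete groups. An appendix by Tsouvalas proves the one-half bound for the Riemannian exponent of infinite normal subgroups, with a version localized in cones. For Borel--Anosov subgroups of $\SL_d(\R)$, Gongopadhyay and Mondal \cite[Appendix A]{GM} use conformal densities to obtain (III) for symmetric $\phi$, and a lower bound for infinite normal subgroups.

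\subsection*{Results}

At no extra cost we allow $\phi$ to be \emph{sublinear}, that is, subadditive and positively homogeneous. This covers both linear forms and the norm.

\begin{thm}\label{A}
Let $\G<G$ be discrete, let $N\lhd\G$ be Zariski dense in $G$, and let $\phi:\fa\to\R$ be sublinear and positive on $\cC(\G)$.
\begin{enumerate}
\item[(a)] If $v\in\cC(\G)$, then $v+\iota v\in\cC(N)$.
\item[(b)] $\delta_\phi(N)\ge\frac12\delta_{\bar\phi}(\G)$.
\item[(c)] If $\G/N$ is amenable, then $\delta_\phi(N)\ge\delta_{\bar\phi}(\G)$, and
\[
\delta_\phi(N)=\inf\Big\{s>0:\ \sum_{g\in\G}e^{\chi(g)-s\phi(\kappa(g))}<\infty\ \text{ for some }\chi\in\Hom(\G/N,\R)\Big\}.
\]
\end{enumerate}
In particular, \textup{(I)} holds if $\iota=\mathrm{id}$, and \textup{(II)} and \textup{(III)} hold if $\phi$ is symmetric. Statement \textup{(III)} also holds for every $\phi$ if $\Hom(\G/N,\R)=0$.
\end{thm}

Thus (I)--(III) hold as printed when $\iota=\mathrm{id}$, for example in $\mathrm{Sp}_{2n}(\R)$ and in products of rank one groups. The next theorem shows that the conditions on $\iota$ and $\phi$ are necessary.

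\begin{thm}\label{B}
Let $\phi$ be a non-symmetric linear form that is positive on the limit cone of at least one infinite discrete subgroup of $G$. Then there are a discrete group $\G<G$ with $\phi$ positive on $\cC(\G)$, and Zariski dense normal subgroups $N_1\subset N_2$ of $\G$ with $\G/N_2\cong\Z$, such that
\[
\cC(N_2)\ne\cC(\G),\qquad \delta_\phi(N_1)<\tfrac12\delta_\phi(\G),\qquad \delta_\phi(N_2)<\delta_\phi(\G).
\]
\end{thm}

The positivity hypothesis only excludes forms for which (II) and (III) are vacuous. Forms as in Theorem \ref{B} exist whenever $\iota\ne\mathrm{id}$, because the forms positive on $\fa^+\setminus\{0\}$ make up a nonempty open set.

Taking $\phi=\|\cdot\|$ in Theorem \ref{A} answers the question of \cite{DOT}.

\begin{cor}\label{C}
If $\G<G$ is discrete and Zariski dense, $N\lhd\G$, and $\G/N$ is amenable, then $N$ and $\G$ have the same Riemannian critical exponent.
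\end{cor}

\subsection*{What is new, and what is borrowed}

The main contribution is the proof of Theorem \ref{A}, in Sections \ref{s:product} and \ref{s:proof}. It needs only the two textbook formulas of Section \ref{s:facts}. It uses no boundary theory, no loxodromic elements, no structure theorem for limit cones and no Anosov hypothesis. The step that removes the geometry is Lemma \ref{l:count}, which counts factorizations by one application of Fubini's theorem. To my knowledge, part (c) for general discrete groups, Corollary \ref{C}, and Theorem \ref{B} for arbitrary $G$ and $\phi$ are also new as statements.

Lemma \ref{l:glue} is a known fact in the spirit of \cite{AMS,Ben}, and we include its short proof. The product $*$ below is a version of Quint's \emph{produit g\'en\'erique} \cite{Q}, with the connecting element taken in $N$. Obtaining a one-half bound by counting conjugates is classical; see for example \cite{Jae}. Averaging by an invariant mean goes back to \cite{Rob}, and extracting a character from a convolution inequality over cosets is the scheme of \cite{DOT}. The formula in (c) is analogous to a theorem of Dougall and Sharp \cite{DS} on Anosov flows.

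\section{Two standard facts}\label{s:facts}

We regard $G$ as the identity component of the real points of a connected semisimple algebraic group $\mathbf G$. Nonempty Zariski open subsets of $G$ are open and dense in the usual topology, so finitely many of them always meet.

\paragraph{Representations.} There are irreducible algebraic representations $\tau_1,\dots,\tau_r$ of $G$ on Euclidean spaces, whose highest weights $\omega_1,\dots,\omega_r$ form a basis of $\fa^*$, such that
\begin{equation}\label{e:rep}
\log\|\tau_j(g)\|=\omega_j(\kappa(g))\qquad(g\in G).
\end{equation}
See \cite{T71} and \cite[Chapter 6]{BQ}. For $\SL_d(\R)$ they are the exterior powers. Since operator norms are submultiplicative, \eqref{e:rep} gives a constant $L$ with
\begin{equation}\label{e:lip}
\|\kappa(agb)-\kappa(g)\|\le L(|a|+|b|)\qquad(a,g,b\in G).
\end{equation}

\paragraph{Haar measure.} The image under $\kappa$ of a suitably normalized Haar measure $\vol$ has density $\prod_\alpha\sinh\alpha(v)$ on $\fa^+$, where $\alpha$ runs over the positive restricted roots with multiplicity \cite[Chapter I, Theorem 5.8]{Hel}. Let $\sigma$ be the sum of these roots, and put
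\[
B_R(u)=\{g\in G:\|\kappa(g)-u\|\le R\}\qquad(u\in\fa^+,\ R>0).
\]
Then, with $C_R$ independent of $u$,
\begin{equation}\label{e:vol}
C_R^{-1}e^{\sigma(u)}\le\vol B_R(u)\le C_Re^{\sigma(u)}.
\end{equation}
The upper bound follows from $\sinh t\le e^t$. For the lower bound, integrate over the points $u+w$ with $w\in\fa^+$ and $\|w\|\le R$, and use $\sinh(s+t)\ge e^s\sinh t$ for $s,t\ge0$.

\section{An almost additive product with small fibres}\label{s:product}

Let $\G$ and $N$ be as in Theorem \ref{A}.

\begin{lemma}\label{l:glue}
There are a finite set $F\subset N$ and $R_0>0$ such that, for all $g,h\in G$, some $f\in F$ satisfies $\|\kappa(gfh)-\kappa(g)-\kappa(h)\|\le R_0$.
\end{lemma}

\begin{proof}
Consider the compact space of tuples $(X_j,Y_j)_{j\le r}$, where $X_j,Y_j$ are operators of norm one on the space of $\tau_j$. Given a tuple, each set $\{f\in G:X_j\tau_j(f)Y_j\ne0\}$ is Zariski open. It is nonempty because, by irreducibility, the translates of the image of $Y_j$ span the whole space. So the intersection of these $r$ sets meets $N$. Hence the open sets
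\[
\{(X_j,Y_j)_j:\ \|X_j\tau_j(f)Y_j\|>1/n\text{ for all }j\}\qquad(f\in N,\ n\ge1)
\]
cover the space of tuples. A finite subcover gives a finite $F\subset N$ and $c>0$ such that every tuple admits $f\in F$ with $c\le\|X_j\tau_j(f)Y_j\|\le c^{-1}$ for all $j$. Take $X_j=\tau_j(g)/\|\tau_j(g)\|$ and $Y_j=\tau_j(h)/\|\tau_j(h)\|$, and apply \eqref{e:rep}.
\end{proof}

\begin{lemma}\label{l:count}
For each $R>0$ there is $M$ such that, for all $u,v\in\fa^+$ and $z\in B_R(u+v)$, the set $S=\{g\in\G\cap B_R(u):g^{-1}z\in B_R(v)\}$ has at most $M$ elements.
\end{lemma}

\begin{proof}
Fix an open neighbourhood $U\subset B_R(0)$ of the identity whose translates $gU$, $g\in\G$, are disjoint. Put $R'=R+3LR$ and
\[
E=\{(x,y)\in G\times G:\ x\in B_{R'}(u),\ x^{-1}y\in B_{R'}(v)\}.
\]
Let $y\in B_R(u+v)$. Comparing the Cartan decompositions of $y$ and $z$ gives $y=kzb$ with $k\in K$ and $|b|=\|\kappa(y)-\kappa(z)\|\le2R$. If $x=kga$ with $g\in S$ and $a\in U$, then $x^{-1}y=a^{-1}(g^{-1}z)b$, so $(x,y)\in E$ by \eqref{e:lip}. Thus the slice of $E$ over $y$ contains $kSU$. By Fubini's theorem,
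\[
\#S\cdot\vol U\cdot\vol B_R(u+v)\ \le\ (\vol\otimes\vol)(E)\ =\ \vol B_{R'}(u)\cdot\vol B_{R'}(v).
\]
Since $\sigma$ is linear, \eqref{e:vol} gives $\#S\le C_RC_{R'}^2/\vol U$.
\end{proof}

For each pair $g,h\in\G$ choose $f$ as in Lemma \ref{l:glue}, and set $g*h=gfh$. Since $N$ is normal,
\begin{equation}\label{e:star}
g*h\in ghN\qquad\text{and}\qquad\|\kappa(g*h)-\kappa(g)-\kappa(h)\|\le R_0.
\end{equation}

\begin{lemma}\label{l:fibre}
For every $\varepsilon>0$ we have $\displaystyle\sup_{z\in\G}\ \sum_{(g,h):\,g*h=z}e^{-\varepsilon|g|}<\infty$.
\end{lemma}

\begin{proof}
Fix $z\in\G$ and $u\in\fa^+$, and consider the pairs $(g,h)$ with $g*h=z$ and $g\in B_1(u)$. All of them satisfy $\|\kappa(z)-u-\kappa(h)\|\le R_0+1$. If there is such a pair $(g_0,h_0)$, put $v=\kappa(h_0)$ and $R=2R_0+2+L\max_{f\in F}|f|$. Then $z\in B_R(u+v)$, and every such pair has $g^{-1}z\in Fh\subset B_R(v)$. By Lemma \ref{l:count} there are at most $M$ choices of $g$, and each leaves at most $\#F$ choices of $h$.

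Now let $u$ run over a maximal $1$-separated subset of $\fa^+$. The sum in the statement is at most $M\,\#F\sum_ue^{-\varepsilon(\|u\|-1)}$, which is finite and independent of $z$.
\end{proof}

\section{Proof of Theorem \ref{A} and Corollary \ref{C}}\label{s:proof}

\paragraph{Part (a).} Suppose $t_n\kappa(g_n)\to v$ with $g_n\in\G$ and $t_n\to0^+$. By \eqref{e:star}, $g_n*g_n^{-1}\in N$ and $t_n\kappa(g_n*g_n^{-1})\to v+\iota v$. \qed

\paragraph{The basic inequality.} Write $\ell(g)=\phi(\kappa(g))$. As $|g|\to\infty$ in $\G$, the unit vectors $\kappa(g)/|g|$ accumulate only in $\cC(\G)$. Hence there are $c_1,c_2>0$ with
\begin{equation}\label{e:pos}
\ell(g)\ge c_1|g|-c_2\qquad(g\in\G).
\end{equation}
So, as usual, for $H=N$ or $\G$ the exponent $\delta_\phi(H)$ is finite and is the infimum of the $s>0$ with $\sum_{g\in H}e^{-s\ell(g)}<\infty$. The same applies to $\bar\phi$ and $\bar\ell(g):=\bar\phi(\kappa(g))=\frac12(\ell(g)+\ell(g^{-1}))$.

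Fix $s>t>\delta_\phi(N)$. By \eqref{e:star} and sublinearity, $\ell(g*h)\le\ell(g)+\ell(h)+c_3$ for a constant $c_3$. If $g*h=z$, we therefore have $e^{-s\ell(g)-t\ell(h)}\le e^{tc_3}e^{-t\ell(z)}e^{-(s-t)\ell(g)}$. By \eqref{e:pos} and Lemma \ref{l:fibre}, there is $C$ such that
\begin{equation}\label{e:main}
\sum_{(g,h):\,g*h=z}e^{-s\ell(g)-t\ell(h)}\le Ce^{-t\ell(z)}\qquad\text{for all }z\in\G.
\end{equation}

\paragraph{Part (b).} Sum \eqref{e:main} over $z\in N$, and keep only the pairs $(g,g^{-1})$:
\[
\sum_{g\in\G}e^{-s\ell(g)-t\ell(g^{-1})}\le C\sum_{z\in N}e^{-t\ell(z)}<\infty.
\]
Since $s>t$ and $\ell$ is bounded below, $\sum_{g\in\G}e^{-2s\bar\ell(g)}<\infty$. So $\delta_{\bar\phi}(\G)\le2s$. Let $s$ decrease to $\delta_\phi(N)$. \qed

\paragraph{Part (c).} For a coset $x\in\G/N$ put $P(x)=\sum_{z\in x}e^{-t\ell(z)}$. A sublinear function is Lipschitz, so \eqref{e:lip} gives $P(gx)\le e^{c_4|g|}P(x)$ for a constant $c_4$. As $P$ is finite on the trivial coset, it is finite everywhere, and for each $g\in\G$ the function
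\[
\beta_g(x)=\log P(g^{-1}x)-\log P(x)
\]
is bounded on $\G/N$. By \eqref{e:star}, $g*h\in x$ if and only if $h\in g^{-1}x$. Summing \eqref{e:main} over $z\in x$ and dividing by $P(x)$ gives
\begin{equation}\label{e:coset}
\sum_{g\in\G}e^{-s\ell(g)}e^{\beta_g(x)}\le C\qquad\text{for all }x\in\G/N.
\end{equation}
Let $\mathsf m$ be a left invariant mean on $\G/N$, and set $\chi(g)=\mathsf m(\beta_g)$. We have $\beta_{gh}(x)=\beta_g(x)+\beta_h(g^{-1}x)$, and $\beta_g=0$ for $g\in N$. So $\chi\in\Hom(\G/N,\R)$. The inequality $e^{\beta_g}\ge e^{\chi(g)}(1+\beta_g-\chi(g))$ gives $\mathsf m(e^{\beta_g})\ge e^{\chi(g)}$. Applying $\mathsf m$ to the finite partial sums of \eqref{e:coset}, we obtain
\begin{equation}\label{e:twist}
\sum_{g\in\G}e^{\chi(g)-s\ell(g)}\le C.
\end{equation}
Such a $\chi$ thus exists for every $s>\delta_\phi(N)$. Conversely, if a series of this form converges for some $s>0$, then restricting it to $N$ shows that $s\ge\delta_\phi(N)$. This proves the formula in (c).

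Finally, $\chi(g^{-1})=-\chi(g)$, so
\[
2e^{-s\bar\ell(g)}\le e^{\chi(g)-s\ell(g)}+e^{\chi(g^{-1})-s\ell(g^{-1})}.
\]
By \eqref{e:twist}, $\sum_{g\in\G}e^{-s\bar\ell(g)}\le C$. Hence $\delta_{\bar\phi}(\G)\le\delta_\phi(N)$. \qed

\medskip
The last assertions of Theorem \ref{A} follow, since trivially $\cC(N)\subset\cC(\G)$ and $\delta_\phi(N)\le\delta_\phi(\G)$.

\begin{proof}[Proof of Corollary \ref{C}]
The Zariski closure $\mathbf H$ of $N$ is normalized by $\G$, so it is normal in $\mathbf G$. The image of $\G$ in the connected semisimple group $\mathbf G/\mathbf H$ is Zariski dense and amenable. By the Tits alternative \cite{T72}, a linear group in characteristic zero without nonabelian free subgroups is virtually solvable. So $\mathbf G/\mathbf H$ is solvable, hence trivial, and $N$ is Zariski dense. Apply Theorem \ref{A}(c) to the symmetric function $\phi=\|\cdot\|$.
\end{proof}

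\section{Symmetry is necessary: proof of Theorem \ref{B}}

This section is not needed for the results above. The idea is to build a free group whose generators are shorter, as measured by $\phi$, than their inverses. Positive words then make $\delta_\phi(\G)$ large, while words in the normal subgroups must use as many inverses as generators.

We use one more standard property of the $\tau_j$ \cite{T71,BQ}: they can be chosen \emph{proximal}. This means that, for $v$ in the interior of $\fa^+$, the operators $e^{-T\omega_j(v)}\tau_j(\exp Tv)$ converge to a rank one projection as $T\to+\infty$. The next lemma is a form of Benoist's estimate for Schottky groups \cite{Ben}.

\begin{lemma}\label{l:schottky}
Let $v$ lie in the interior of $\fa^+$, and let $d\ge1$. There is $A>0$ such that, for all large $T$, there are nonempty open sets $U_1,\dots,U_d\subset G$ with the following property. If $\gamma_i\in U_i$, and $w$ is a reduced word in the $\gamma_i^{\pm1}$ with $n_+$ positive and $n_-$ negative letters, then
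\begin{equation}\label{e:word}
\|\kappa(w)-T(n_+v+n_-\iota v)\|\le A(n_++n_-).
\end{equation}
\end{lemma}

\begin{proof}
Put $v_+=v$ and $v_-=\iota v$. Since $-v$ is conjugate to $\iota v$ under $K$, both limits
\[
\pi_j^\pm=\lim_{T\to+\infty}e^{-T\omega_j(v_\pm)}\tau_j(\exp(\pm Tv))
\]
are rank one projections. Choose $g_1,\dots,g_d\in G$ successively so that $\pi_j^{\epsilon}\tau_j(g_i^{-1}g_k)\pi_j^{\epsilon'}\ne0$ for all $i\ne k$, all $j$ and all signs $\epsilon,\epsilon'$. As in Lemma \ref{l:glue}, each step imposes finitely many nonempty Zariski open conditions.

Fix $j$. For a letter $y=(i,\pm)$ write $y^{-1}=(i,\mp)$ and $\Pi_y=\tau_j(g_i)\pi_j^\pm\tau_j(g_i)^{-1}$. Then $\Pi_x\Pi_y\ne0$ whenever $x\ne y^{-1}$. As $\Pi_y$ has rank one, there is $c\in(0,1)$ such that $\|\Pi_x\Pi_y\xi\|\ge2c\|\Pi_y\xi\|$ for all such $x,y$ and all vectors $\xi$. The closed cone $D_y=\{\xi:\|\Pi_y\xi\|\ge c\|\xi\|\}$ contains the image of $\Pi_y$. The strict inequalities
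\[
\|\Pi_xX\xi\|>c\|X\xi\|,\qquad\|X\xi\|>c/2\qquad(\xi\in D_y,\ \|\xi\|=1,\ x\ne y^{-1})
\]
hold for $X=\Pi_y$. By compactness they hold for all $X$ in a bounded open neighbourhood $O_{j,y}$ of $\Pi_y$. In particular, such an $X$ maps $D_y$ into $D_x$. If $y_1\cdots y_n$ is reduced and $X_k\in O_{j,y_k}$, then following a unit vector of $D_{y_n}$ gives
\[
(c/2)^n\le\|X_1\cdots X_n\|\le(c')^n,
\]
where $c'$ bounds the norms on the sets $O_{j,y}$. Nothing so far depends on $T$.

Let $U_i$ be the set of $\gamma\in G$ with $e^{-T\omega_j(v_\pm)}\tau_j(\gamma^{\pm1})\in O_{j,(i,\pm)}$ for all $j$ and both signs. It is open, and it contains $g_i\exp(Tv)g_i^{-1}$ for large $T$. Taking logarithms in the last display and using \eqref{e:rep} gives \eqref{e:word}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The limit cone of an infinite discrete group is nonzero and $\iota$-invariant. So some $v\in\fa^+$ has $\phi(v)>0$ and $\phi(\iota v)>0$. Since $\phi\neq\phi\circ\iota$, after perturbing $v$ and possibly replacing it by $\iota v$ we may assume that $v$ is interior and
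\[
0<p:=\phi(v)<q:=\phi(\iota v).
\]
Fix an integer $m\ge\dim G$ so large that
\begin{equation}\label{e:m}
\frac{\log(32m)}{\log(2m)}\cdot\frac p{p+q}<\frac12.
\end{equation}
Apply Lemma \ref{l:schottky} with $d=2m$, put $A'=A\|\phi\|$, and let $T>A'/p$ be large.

\emph{The groups.} Pick any $a_i\in U_i$ for $i\le m$. We choose $b_i\in U_{m+i}$ successively so that the elements $f_i=a_i^{-1}b_i$ generate a Zariski dense subgroup. Let $H_i$ be the Zariski closure in $G$ of $\langle f_1,\dots,f_i\rangle$, with $H_0$ trivial. Suppose $H_i\ne G$. For $n\ge1$ the Zariski closed set $\{f:f^n\in H_i\}$ is proper, because the $n$th powers fill a neighbourhood of the identity. By Baire's theorem we can choose $b_{i+1}$ so that no positive power of $f_{i+1}$ lies in $H_i$. Then $H_i$ has infinite index in $H_{i+1}$. These groups have finitely many components, so $\dim H_{i+1}>\dim H_i$. As $m\ge\dim G$, we reach $H_m=G$.

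Let $\G=\langle a_1,b_1,\dots,a_m,b_m\rangle$. By \eqref{e:word}, a reduced word $w$ of length $n$ satisfies
\[
\phi(\kappa(w))\ge(Tp-A')n,\qquad|w|\le(T\|v\|+A)n.
\]
So $\G$ is discrete and free on these generators, and $\phi$ is positive on $\cC(\G)$. Let $N_1$ be the kernel of the map $a_i,b_i\mapsto x_i$ onto the free group on $x_1,\dots,x_m$. Let $N_2\supset N_1$ be the kernel of the map $a_i,b_i\mapsto1$ onto $\Z$. Both contain all the $f_i$, so both are Zariski dense. A reduced word $w\in N_2$ has $n_+=n_-=k$ for some $k$, and therefore
\begin{equation}\label{e:bal}
\|\kappa(w)-kT(v+\iota v)\|\le2Ak,\qquad\phi(\kappa(w))\ge k\big(T(p+q)-2A'\big).
\end{equation}

\emph{The cones.} By \eqref{e:bal}, $\cC(N_2)$ lies in the closed cone spanned by the ball of radius $2A/T$ about $v+\iota v$. The powers of $a_1$ show that $\cC(\G)$ contains a point within $A/T$ of $v$. Since $v\ne\iota v$, the vector $v$ is not a multiple of the nonzero vector $v+\iota v$. So $\cC(N_2)\ne\cC(\G)$ for large $T$.

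\emph{The exponents.} There are $(2m)^n$ positive words of length $n$, and each satisfies $\phi(\kappa(w))\le n(Tp+A')$. The group $N_2$ contains at most $(4m)^{2k}$ words of length $2k$.

The group $N_1$ contains at most $(32m)^k$ words of length $2k$. To see this, read such a word from left to right, freely reducing its image in $\langle x_1,\dots,x_m\rangle$ along the way. Exactly $k$ letters lengthen the image and $k$ shorten it, and there are at most $4^k$ such patterns. A lengthening letter can be chosen in at most $4m$ ways, and a shortening letter in at most $2$ ways.

With \eqref{e:bal}, these counts give
\[
\delta_\phi(\G)\ge\frac{\log(2m)}{Tp+A'},\qquad
\delta_\phi(N_1)\le\frac{\log(32m)}{T(p+q)-2A'},\qquad
\delta_\phi(N_2)\le\frac{2\log(4m)}{T(p+q)-2A'}.
\]
Since $A'$ does not depend on $T$, \eqref{e:m} yields $\delta_\phi(N_1)<\frac12\delta_\phi(\G)$ and $\delta_\phi(N_2)<\delta_\phi(\G)$ for large $T$.
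\end{proof}

For example, (I)--(III) all fail in $\SL_3(\R)$ with $\phi(\kappa(g))=\log\|g\|$: take $v=(2,1,-3)$, so that $p=2$ and $q=3$. For a symmetric form the same construction has $p=q$. Letting $T\to\infty$ and then $m\to\infty$ shows that the constant $\frac12$ in Theorem \ref{A}(b) is optimal.

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. Margulis, G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem{Ben} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem{BQ} Y. Benoist, J.-F. Quint, \emph{Random Walks on Reductive Groups}, Springer, 2016.

\bibitem{DOT} S. Dey, H. Oh, K. Tsouvalas, \emph{Directional growth of coamenable normal subgroups: counterexamples and rigidity}, arXiv:2606.01459.

\bibitem{DS} R. Dougall, R. Sharp, \emph{Anosov flows, growth rates on covers and group extensions of subshifts}, Invent. Math. 223 (2021), 445--483.

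\bibitem{GT} O. Glorieux, S. Tapie, \emph{Critical exponents of normal subgroups in higher rank}, arXiv:2006.05730.

\bibitem{GM} K. Gongopadhyay, N. Mondal, \emph{Twisted Patterson--Sullivan densities on nilpotent covers for Anosov subgroups}, arXiv:2609.27125.

\bibitem{Hel} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{Jae} J. Jaerisch, \emph{A lower bound for the exponent of convergence of normal subgroups of Kleinian groups}, J. Geom. Anal. 25 (2015), 298--305.

\bibitem{PPS} F. Paulin, M. Pollicott, B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015); numbering as in arXiv:1211.6242.

\bibitem{Q} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002), 563--608.

\bibitem{Rob} T. Roblin, \emph{Un th\'eor\`eme de Fatou pour les densit\'es conformes avec applications aux rev\^etements galoisiens en courbure n\'egative}, Israel J. Math. 147 (2005), 333--357.

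\bibitem{T71} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971), 196--220.

\bibitem{T72} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\end{thebibliography}

\end{document}
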